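\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\out}{\varnothing}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\marg}{marg}

\title{Universal Robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

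\begin{abstract}
In every quasilinear environment with private values and finitely many decisions, there is a single sequence of finite mechanisms whose worst equilibrium payoff converges to the Bayesian optimum under every common prior on the universal type space. The sequence does not depend on the prior, and the convergence survives weak perturbations of the prior. The same sequence is therefore asymptotically maxmin optimal for every closed ambiguity set, with guarantees that are robust in the sense of Ball and Kattwinkel. Robustness is thus free when nearby priors must induce nearby beliefs. When they need only induce nearby values, robustness costs exactly as much as protection against all information structures.
\end{abstract}

\noindent Keywords: robust mechanism design; universal type space; full implementation

\section{Introduction}

A Bayesian mechanism designer has two privileges. She knows the prior, including what the agents believe about one another, and she decides which equilibrium they play. The maxmin approach weakens the first privilege by replacing the prior with an ambiguity set. \citet{BK} show that this may not go far enough, because a payoff guarantee that holds on the ambiguity set can collapse just outside it. They call a guarantee \emph{robust} if it nearly holds at every prior that is weakly close to the set. Their framework allows several agents as long as the solution concept ignores beliefs. It leaves open how to treat perturbed information and adversarial equilibrium selection. This paper asks how much the designer must give up to be protected against all of these at once.

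A simple auction shows that the answer depends on which errors count as small. One good is sold to two bidders, each of whom observes only his own value. With probability $1/2$, both values equal $1$. Otherwise the values are independent and equally likely to be $1/2$ or $1$. Since values are correlated, the seller can extract the full surplus of $15/16$ \citep{CM}. Now lower both values in the first event to $1-\e$. The value distribution has hardly moved, but each bidder can tell which event has occurred. The seller faces a known value in one event and independent values in the other, so she cannot earn more than $\frac12\cdot 1+\frac12\cdot\frac34=7/8$. In this perturbation, a small change in values hides a large change in beliefs. If beliefs had also stayed close, could the seller have kept nearly $15/16$? Could she have done so in every equilibrium, with a mechanism chosen without knowledge of the prior?

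We show that she could, and that the same is true in general. We consider quasilinear environments with private values. Values may be multidimensional and continuously distributed, and values and beliefs may be correlated in any way that is consistent with a common prior. The state is the profile of the agents' values and belief hierarchies. For each prior $\pi$ on this state space, let $P(\pi)$ be the payoff of a designer who has both privileges.

Our main result (Theorem~\ref{thm:universal}) is that there is one sequence of finite mechanisms whose worst equilibrium payoff converges to $P(\pi)$ for every $\pi$. This remains so if the $n$th mechanism faces a prior $\pi_n$ that only converges to $\pi$. No finite mechanism can guarantee more than $P(\pi)$, even if it is designed for $\pi$. We call such a sequence \emph{universal}.

A universal sequence solves every maxmin problem in the limit (Corollary~\ref{cor:maxmin}). Over each closed ambiguity set, its guarantees are robust and converge to the best possible guarantee, which is the minimum of $P$ over that set. The designer need not even know her own ambiguity set. Moreover, the remedy of \citet{BK}, which enlarges the ambiguity set to a metric neighborhood, has a cost that vanishes with the radius.

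We then return to perturbations of values alone. The example turns out to be typical: any information structure can be hidden in an arbitrarily small perturbation of values. Theorem~\ref{thm:values} shows that the best guarantee that is robust to such perturbations equals the best guarantee over all information structures. In the example, it is $7/8$.

The main difficulty is that a finite mechanism cannot give strict incentives to a continuum of types. Some types are nearly indifferent, their misreports disturb the incentives of others, and the disturbance can feed on itself. We break this loop with two devices. Each agent is insured, at his declared value, against the misreports of the others. This makes his gain from their misreports second order. Each agent also audits the others, and his audit pays them to correct their reports. The payments outweigh the gains, yet they are small in every equilibrium. The resulting loss does not depend on the number of types (Proposition~\ref{prop:robustify}).

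Section~\ref{sec:model} sets up the model. Section~\ref{sec:universal} states the main theorem and its consequences, and Section~\ref{sec:construction} describes the mechanism behind it. Section~\ref{sec:literature} reviews earlier work, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{sec:proofs} proves the results from four lemmas, which are proved in Appendix~\ref{sec:lemmas}.

\section{Model}\label{sec:model}

\subsection{Setting}

There are $N\ge2$ agents and a finite set $X$ of $m$ decisions, one of which is a status quo $x_0$. Let $\VV=\{v\in[-1,1]^X: v(x_0)=0\}$. Agent $i$ knows his \emph{value} $\theta_i$, which lies in a nonempty compact set $\Theta_i\subseteq\VV$. If the lottery $q\in\Delta(X)$ is chosen and each agent $i$ pays $p_i$, then agent $i$ gets $\theta_i\cdot q-p_i$ and the designer gets
\[
w(q,\theta)+\sum_i p_i .
\]
The function $w\colon X\times\VV^N\to[-1,1]$ is continuous and is extended linearly to lotteries. The bounds only fix the unit of money. Write $|\cdot|$ for the Euclidean norm. Fix a concave, nondecreasing function $\omega$ with $\lim_{t\downarrow0}\omega(t)=0$ such that $|w(x,v)-w(x,v')|\le\omega(|v-v'|)$. The setting includes combinatorial auctions, public projects, and intermediated trade.

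A \emph{mechanism} $\Gamma$ consists of finite message sets $A_i$ and a map from $A=\prod_iA_i$ to $\Delta(X)\times\R^N$. It is \emph{secure} if each agent has a message that gives him nonnegative utility, whatever his value and whatever the others send. This is the participation requirement of \citet{BD24}. Let $\GG$ be the set of secure mechanisms.

\subsection{Belief hierarchies}

A \emph{type space} consists of standard Borel spaces $T_i$, a common prior on $\prod_iT_i$, and measurable maps that give each type a value in $\Theta_i$. Beliefs are obtained by conditioning the prior.

Let $H_i^0=\Theta_i$ and $H_i^{k+1}=\Theta_i\times\Delta(H_{-i}^k)$. Spaces of measures carry the weak topology. Let $H_i$ be the space of coherent hierarchies $h_i=(h_i^0,h_i^1,\dots)$, with the product topology. We use the following standard facts \citep{MZ,HN}. The space $H_i$ is compact and metrizable. There is a homeomorphism $h_i\mapsto(\theta_i(h_i),\beta_i(h_i))$ from $H_i$ onto $\Theta_i\times\Delta(H_{-i})$, and $h_i^{k+1}$ consists of $\theta_i(h_i)$ and the law of $h_{-i}^k$ under $\beta_i(h_i)$. In any type space, each type $t_i$ has a hierarchy $h_i$, and the conditional law of $h_{-i}$ given $t_i$ is $\beta_i(h_i)$.

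The state space is $H=\prod_iH_i$. Let $\CC$ be the set of \emph{common priors}, that is, measures $\pi\in\Delta(H)$ under which $h_{-i}$ has conditional law $\beta_i(h_i)$ given $h_i$, for every $i$. These are exactly the laws of $h$ that arise from type spaces. The set $\CC$ is compact and convex. An \emph{ambiguity set} is a nonempty subset of $\CC$.

\subsection{The Bayesian benchmark}

A \emph{direct mechanism} is a bounded Borel map $f=(q,p)\colon H\to\Delta(X)\times\R^N$. We add a report $\out$, for opting out, and set $f=(x_0,0)$ whenever some agent makes it. The interim utility of $h_i$ from the report $r_i\in H_i\cup\{\out\}$ is
\[
\bar u_i(r_i\mid h_i)=\int\bigl[\theta_i(h_i)\cdot q(r_i,h_{-i})-p_i(r_i,h_{-i})\bigr]\,\beta_i(h_i)(dh_{-i}),
\]
and his \emph{regret} is $\rho_i(h_i)=\sup_{r_i}\bar u_i(r_i\mid h_i)-\bar u_i(h_i\mid h_i)$. Call $f$ \emph{feasible at $\pi$} if every agent's regret is zero $\pi$-almost surely. This combines Bayesian incentive compatibility and interim participation. Let
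\[
W(f,\pi)=\E_\pi\Bigl[w(q(h),\theta(h))+\sum_ip_i(h)\Bigr],\qquad
P(\pi)=\sup_{f\text{ feasible at }\pi}W(f,\pi).
\]
Participation implies that $-1\le P\le 1+N$. If $\pi$ comes from the textbook model in which each agent observes only his own value, then $P(\pi)$ is the usual optimal Bayesian payoff.

\subsection{Robustness of a payoff guarantee}

Fix a mechanism $\Gamma$. A Bayes--Nash equilibrium on a type space induces a joint law of hierarchies and messages. By iterated expectations, this law has the following two properties.

\begin{defn}[Play]
A \emph{play} of $\Gamma$ is a measure $\nu\in\Delta(H\times A)$ such that, for each $i$ and almost surely,
\begin{enumerate}[label=(P\arabic*)]
\item the conditional law of $h_{-i}$ given $(h_i,a_i)$ is $\beta_i(h_i)$;
\item $a_i$ is a best response, for the value $\theta_i(h_i)$, to the conditional law of $a_{-i}$ given $(h_i,a_i)$.
\end{enumerate}
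\end{defn}

Conversely, every play $\nu$ is induced by an equilibrium: take $T_i=H_i\times A_i$, use $\nu$ as the prior, and let each type send the message it contains.\footnote{Plays are belief-invariant Bayes correlated equilibria; see \citet{Liu}.} Let $g_\Gamma(\pi)$ be the designer's lowest expected payoff among plays whose marginal on $H$ is $\pi$. Thus $g_\Gamma(\pi)$ is her worst payoff over all type spaces that induce $\pi$ and all of their equilibria. The \emph{payoff guarantee} from $\Gamma$ over an ambiguity set $\Pi$ is $\inf_{\pi\in\Pi}g_\Gamma(\pi)$. The next definition carries Definition~1 of \citet{BK} over to this setting.

\begin{defn}[Robustness]
The payoff guarantee from $\Gamma$ over $\Pi$ is \emph{robust} if
$\liminf_n g_\Gamma(\pi_n)\ge\inf_{\pi\in\Pi}g_\Gamma(\pi)$
whenever $(\pi_n)$ is a sequence in $\CC$ with a limit in the closure of $\Pi$.
\end{defn}

\begin{prop}[Guarantees are robust and bounded by the benchmark]\label{prop:basic}
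Let $\Gamma\in\GG$. For each $\pi\in\CC$, the minimum defining $g_\Gamma(\pi)$ exists and $g_\Gamma(\pi)\le P(\pi)$. The function $g_\Gamma$ is bounded, convex, and lower semicontinuous. In particular, the payoff guarantee from $\Gamma$ over any closed ambiguity set is robust.
\end{prop}

The bound $g_\Gamma\le P$ does not follow directly from the revelation principle, since a finite game on a general type space need not have a measurable equilibrium \citep{Simon}. We obtain it by approximating $\pi$ with suitable finite type spaces.

By Proposition~\ref{prop:basic}, a designer who uses a finite mechanism and expects the worst equilibrium obtains robustness automatically. What remains is to find out how much she loses by doing so.

\section{Universal mechanisms}\label{sec:universal}

\subsection{Main result}

\begin{thm}[A universal sequence]\label{thm:universal}
There is a sequence $(\Gamma_n)$ of secure mechanisms such that
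\[
\liminf_n g_{\Gamma_n}(\pi_n)\ge P(\pi)
\]
for every $\pi\in\CC$ and every sequence $(\pi_n)$ in $\CC$ that converges to $\pi$. Consequently, for every $\pi\in\CC$,
\[
\lim_n g_{\Gamma_n}(\pi)=\sup_{\Gamma\in\GG}g_\Gamma(\pi)=P(\pi),
\]
and $P$ is lower semicontinuous.
\end{thm}

The sequence depends only on the sets $X$ and $\Theta_i$ and on the objective $w$. It approaches the revenue of the optimal auction when values are independent, whether there is one good or several. It approaches the full surplus when the conditions of \citet{CM} hold. It also approaches the optimum at every other prior, including those for which no optimal mechanism is known.

The proof has three steps. First, we replace a feasible direct mechanism by a continuous one with small expected regret. Second, we turn the continuous mechanism into a finite one in which every equilibrium is nearly as good. This is the main step, and Section~\ref{sec:construction} describes it. Together these steps give $P=\sup_\Gamma g_\Gamma$. Third, we combine mechanisms designed for different priors. If a prior is drawn from a finite list, the agents' hierarchies make their posterior over the list common knowledge. Hence the designer loses nothing by not observing the draw. A minimax argument then yields one mechanism that does well on any given finite collection of small balls in $\CC$.

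\subsection{Maxmin design}

\begin{cor}[One sequence for all ambiguity sets]\label{cor:maxmin}
Let $(\Gamma_n)$ be as in Theorem~\ref{thm:universal}, and let $\Pi$ be a closed ambiguity set.
\begin{enumerate}[label=(\roman*)]
\item The payoff guarantee from each $\Gamma_n$ over $\Pi$ is robust, and
\[
\lim_n\,\min_{\pi\in\Pi}g_{\Gamma_n}(\pi)=\sup_{\Gamma\in\GG}\,\min_{\pi\in\Pi}g_\Gamma(\pi)=\min_{\pi\in\Pi}P(\pi).
\]
\item For any metrization of the weak topology on $\CC$, the maxmin value over the closed radius-$r$ neighborhood of $\Pi$ converges to the maxmin value over $\Pi$ as $r\downarrow0$.
\item If the restriction of $P$ to $\Pi$ is continuous, then $g_{\Gamma_n}\to P$ uniformly on $\Pi$.
\end{enumerate}
\end{cor}

In the middle term of part (i), Nature moves second and selects the equilibrium. In the last term, Nature moves first and the designer selects the equilibrium. The equality requires neither convexity nor any other structure on $\Pi$. So $\Pi$ can encode any closed restriction on the distribution of values and beliefs, such as moments of values, bounds on first-order beliefs, or independence.

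Part (ii) concerns the enlargement proposed in Section~5.3 of \citet{BK}. They show that its value is continuous at positive radii. Here it is also continuous at radius zero.

\subsection{Perturbing values alone}

\citet{BK} distinguish robustness to fundamentals from robustness to information. With Bayesian agents, the two have the same price. Let $\Theta=\prod_i\Theta_i$. For a nonempty closed set $\MM\subseteq\Delta(\Theta)$, define
\[
V(\MM)=\min\{P(\pi):\pi\in\CC,\ \marg_\Theta\pi\in\MM\}.
\]
By Corollary~\ref{cor:maxmin}, $V(\MM)$ is the maxmin value over all type spaces whose value distribution lies in $\MM$.

\begin{thm}[The price of robustness to values]\label{thm:values}
Let $\MM\subseteq\Delta(\Theta)$ be nonempty and closed.
\begin{enumerate}[label=(\roman*)]
\item For each $v<V(\MM)$, there are a secure mechanism and an open set $\mathcal O\supseteq\MM$ such that the designer gets more than $v$ in every equilibrium on every type space whose value distribution lies in $\mathcal O$.
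\item Suppose that no $\Theta_i$ has an isolated point. Then there are finite-support distributions $\mu_n$, converging to a point of $\MM$, with the following property. If values are drawn from $\mu_n$ and each agent observes only his own value, then no incentive compatible, individually rational mechanism with transfers in $[-n,n]$ yields more than $V(\MM)+1/n$.
\end{enumerate}
\end{thm}

Consider a designer who is sure that agents observe nothing but their own values, and who can select the equilibrium. She asks only that her guarantee be robust to weak perturbations of the value distribution. By part (ii), no mechanism with bounded transfers robustly guarantees more than $V(\MM)$. By part (i), she can approach $V(\MM)$ without either assumption.

In the opening example, let $\MM$ contain only the original distribution. The perturbation described there and part (i) give $V(\MM)\le7/8$. Offering the good at a price just below $1$, with ties among takers broken at random, earns nearly $7/8$ on every type space with these values. Thus $V(\MM)=7/8$.

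\section{Making a mechanism robust}\label{sec:construction}

For a continuous direct mechanism $f$, let $\Reg(f,\pi)=\sum_i\E_\pi[\rho_i(h_i)]$.

\begin{prop}[From small regret to a guarantee]\label{prop:robustify}
There is a constant $C$, depending only on $N$ and $m$, with the following property. Let $f$ be a continuous direct mechanism with transfers in $[-L,L]$, where $L\ge1$, and let $0<\e\le1/27$. Then there is a secure mechanism $\Gamma$ such that
\[
g_\Gamma(\pi)\ge W(f,\pi)-CL\e^{1/3}-\omega(C\e^{1/3})
\]
for every $\pi\in\CC$ with $\Reg(f,\pi)\le\e$.
\end{prop}

The loss does not depend on the modulus of continuity of $f$. This is essential, because reducing the regret of an approximation may make that modulus arbitrarily bad.

We now define $\Gamma$. Write $f=(q,p)$, and set
\[
\eta=\e^{1/3},\qquad \kappa=\frac{\eta}{4mN},\qquad \Lambda=\frac{8N}{\kappa}.
\]
A further parameter $\delta>0$ is chosen in the proof. For $c\in\VV$, let $\ell(c)$ be the lottery that puts probability $(1+c(x))/(2m)$ on each $x\ne x_0$ and the rest on $x_0$. Then
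\begin{equation}\label{eq:screen}
\theta_i\cdot\ell(c)-\frac{|c|^2}{4m}=-\frac{|\theta_i-c|^2}{4m}+\text{a term that does not depend on }c.
\end{equation}

\paragraph{Messages.} Agent $i$ sends three things at once.
\begin{enumerate}
\item He sends a message $b_i\in B_i$ in a \emph{questionnaire} $Q$. This is a mechanism, with transfers $p_i^Q\in[-1,1]$, in which equilibrium messages nearly reveal hierarchies (Lemma~\ref{lem:elicit}). It produces an estimate $o_i=o_i(b_i)\in H_i$, his \emph{reference report}.
\item He sends a \emph{real report} $r_i$ in the finite set $R_i=o_i(B_i)\cup\{\out\}$. His \emph{declared value} is $c_i=c(r_i)$, where $c(r_i)=\theta_i(r_i)$ if $r_i\neq\out$ and $c(\out)=0$.
\item For each $j\ne i$, he sends an \emph{audit}, which consists of a set $S_{ij}\subseteq R_{-i}$ and a stake $s_{ij}$. Stakes lie in a finite subset of $[0,1]$ that contains $0$ and comes within $\delta$ of every point of $[0,1]$.
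\end{enumerate}

\paragraph{Decision.} The designer implements $q(r)$ with probability $1-2\eta$, each lottery $\ell(c_i)$ with probability $\eta/N$, and the questionnaire's lottery with probability $\eta$.

\paragraph{Transfers.} Define the hybrid profiles $z^j=(r_1,\dots,r_j,o_{j+1},\dots,o_N)$, so that $z^0=o$ and $z^N=r$. Agent $i$ pays
\begin{equation}\label{eq:pay}
(1-2\eta)\Bigl[p_i(r_i,o_{-i})+c_i\cdot\bigl(q(r)-q(r_i,o_{-i})\bigr)\Bigr]+\kappa|c_i|^2+\eta\,p_i^Q(b)-3\eta .
\end{equation}
For each $j\neq i$, the audit of $j$ by $i$ generates two more payments from the designer:
\begin{align}
\text{to }i:\quad&\eta\Bigl[2s_{ij}\bigl(\one\{z^j_{-i}\in S_{ij}\}-\one\{z^{j-1}_{-i}\in S_{ij}\}\bigr)-s_{ij}^2\Bigr],\label{eq:score}\\
\text{to }j:\quad&\Lambda\, s_{ij}\,\one\{z^j_{-i}\notin S_{ij}\}.\label{eq:reward}
\end{align}

An agent's reference report enters only the transfers of the others. It is therefore accurate, however sensitive $f$ is to it. The bracket in \eqref{eq:pay} is the insurance. If agent $i$ declares his true value, he is paid as though the others had made their reference reports. He can profit from their misreports only by misstating his value, and by \eqref{eq:screen} this has a quadratic cost. So if he believes that the law of $r_{-i}$ is at total variation distance $D$ from that of $o_{-i}$, his gain is at most of order $D^2/\kappa$.

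The score \eqref{eq:score} leads him to name the reports that he thinks are too frequent, and to stake roughly the size of the excess. Through \eqref{eq:reward}, the other agents then gain an amount of order $\Lambda D^2$ by returning to their reference reports. The common prior lets us add up these gains across agents. Since $\Lambda$ is a large multiple of $1/\kappa$, the mean of $\Lambda D^2$ is of order $\e$ in every equilibrium. The rewards cost the designer only about $\Lambda D$, which is of order $\sqrt{\Lambda\e}$.

\section{Related literature}\label{sec:literature}

The robustness criterion is due to \citet{BK}. For a single agent, \citet{MP} show how to protect an optimal menu against small misspecifications at a small cost. With several agents and independent types, \citet{BCD} obtain robust mechanisms that are approximately incentive compatible.

The work closest to Theorem~\ref{thm:universal} concerns virtual and continuous implementation. On a fixed finite type space, \citet{AM} approximately implement social choice functions with finite mechanisms. \citet{OT} and \citet{CKS} obtain robustness to nearby hierarchies. For one prior with finite support, the robust approximation of $P(\pi)$ is essentially a consequence of these ideas, which moreover work with weaker assumptions on behavior than ours. \citet{Duggan} allows general type spaces, but uses infinite mechanisms tailored to the prior. Our third step is a compactness argument, so it needs a robust finite mechanism at \emph{every} prior. Finite-support priors are dense, but that does not suffice, because $P$ is discontinuous. \citet{CX} prove that approximate full surplus extraction is robust in the weak topology. Theorem~\ref{thm:universal} gives robustness of the optimal payoff whether or not it equals the full surplus, and in all equilibria.

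A designer who does not know the prior can ask the agents about it. \citet{CR} and \citet{Brooks} use this idea in single-good auctions. Theorem~\ref{thm:universal} shows that the idea can be carried out for all common priors at once, with finitely many messages and without bad equilibria. This contrasts with the foundations for ex post and dominant-strategy mechanisms in \citet{BM} and \citet{CE}, which rely on type spaces without a common prior or on exact implementation.

\citet{BD20,BD21,BD24} compare the best guarantee over all information structures and equilibria with the lowest Bayesian optimum. They prove equality for auctions and other applications. Corollary~\ref{cor:maxmin}(i) is an equality of this kind. Their agents need not know their own values, so neither model contains the other. Their results concern the worst information structure, whereas Theorem~\ref{thm:universal} holds prior by prior.

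Several ingredients of our proofs are borrowed. Eliciting hierarchies with scoring rules follows \citet{DFM} and \citet{BMT}. Using a report only in the transfers of others is familiar from \citet{Mezzetti}. Forcing reports to have the right distribution is the idea behind the quotas of \citet{JS} and the matchings of \citet{HKM}, \citet{BH}, and \citet{DW}. Those constructions assume independent types, and our audits take their place. The finite type spaces in Lemma~\ref{lem:finite} are built from Lagrange multipliers, in the spirit of dual reduction \citep{Myerson,BDdual}.

\section{Conclusion}\label{sec:conclusion}

With private values and a common prior, the designer can give up both knowledge of the prior and control of the equilibrium at a vanishing cost, and the resulting guarantees are robust. Robustness has a price only when the permitted errors can move beliefs a long way, as errors about values can. Since one sequence of elaborate mechanisms approaches the maxmin value for every closed ambiguity set, a concern for the worst case does not by itself force simplicity.

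The result has limits. Theorem~\ref{thm:universal} is an existence theorem and gives no rate of convergence. The mechanisms use many messages, rely on small incentives, and promise large rewards that are rarely paid. Our proof needs private values for the insurance and the questionnaire, and it needs a common prior to add up the agents' gains. We do not know whether the theorem extends to interdependent values or to rationalizable behavior.

\appendix

\section{Main proofs}\label{sec:proofs}

\subsection{Preliminaries}

Fix compatible metrics on the spaces $H_i$ and $H_i^k$, all denoted by $d$, with the Euclidean metric on $H_i^0$. Given a direct mechanism $f=(q,p)$, write $U_i(r)=\theta_i\cdot q(r)-p_i(r)$, where $\theta_i$ is always agent $i$'s true value. Total variation distance is the largest difference in the probability of an event. If two laws are at distance $D$, then a function with values in $[-L,L]$ has expectations under them that differ by at most $2LD$.

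We use the minimax theorem of \citet[Theorem 2]{Fan}. Let $Y$ be a compact Hausdorff space, let $Z$ be a set, and let $F\colon Y\times Z\to\R$ be lower semicontinuous in $y$. Suppose that every convex combination of two functions $F(y,\cdot)$ and $F(y',\cdot)$ lies above some $F(y'',\cdot)$, and that every convex combination of $F(\cdot,z)$ and $F(\cdot,z')$ lies below some $F(\cdot,z'')$. Then $\min_y\sup_zF=\sup_z\min_yF$.

We also use a separability property. Suppose that each agent's message has a component $b_i$, and that his utility is a positive multiple of his utility from $b$ in a mechanism $Q$, plus a term that does not depend on $b_i$. Then in every play, the law of $(h,b)$ is a play of $Q$. This follows by taking conditional expectations given $(h_i,b_i)$ in (P1) and (P2).

For example, let $t\Gamma+(1-t)\Gamma'$ be the mechanism in which agents send a message in each of $\Gamma$ and $\Gamma'$, and the lotteries and transfers are averaged with weights $t$ and $1-t$. It is secure if $\Gamma$ and $\Gamma'$ are, and by separability
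\begin{equation}\label{eq:mix}
g_{t\Gamma+(1-t)\Gamma'}\ge t\,g_\Gamma+(1-t)\,g_{\Gamma'}\qquad(0<t<1).
\end{equation}

A \emph{deviation profile} $K$ specifies for each agent $i$ a Markov kernel $K_i$ from $H_i$ to $H_i\cup\{\out\}$. Given $\pi$, its \emph{gain} in a direct mechanism $f$ is
\[
G(f,K)=\sum_i\E\bigl[U_i(r_i,h_{-i})-U_i(h)\bigr],
\]
where $h\sim\pi$ and, given $h$, $r_i\sim K_i(h_i)$. The following lemmas are proved in Appendix~\ref{sec:lemmas}.

\begin{lem}[Elicitation]\label{lem:elicit}
For each $\delta>0$, there are a mechanism $Q$, with message sets $B_i$ and transfers in $[-1,1]$, and maps $o_i\colon B_i\to H_i$ such that $d(o_i(b_i),h_i)\le\delta$ almost surely in every play of $Q$.
\end{lem}

\begin{lem}[Continuous approximation and multipliers]\label{lem:dual}
Fix $\pi\in\CC$, $L\ge1$, and $\e>0$. Let $\mathcal F_L$ be the set of direct mechanisms with transfers in $[-L,L]$.
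\begin{enumerate}[label=(\roman*)]
\item If $f\in\mathcal F_L$ is feasible at $\pi$, then some continuous $f'\in\mathcal F_L$ satisfies $\Reg(f',\pi)\le\e$ and $W(f',\pi)\ge W(f,\pi)-\e$.
\item There are $\lambda>0$ and a deviation profile $K$ such that $W(f,\pi)-\lambda G(f,K)\le P(\pi)+\e$ for every $f\in\mathcal F_L$.
\end{enumerate}
\end{lem}

\begin{lem}[Finite type spaces]\label{lem:finite}
For each $\pi\in\CC$, there is a sequence of finite type spaces whose hierarchy distributions converge to $\pi$, such that on the $n$th space no incentive compatible, individually rational mechanism with transfers in $[-n,n]$ yields more than $P(\pi)+1/n$. If no $\Theta_i$ has an isolated point, then distinct types of an agent can be given distinct values.
\end{lem}

\begin{lem}[Mixtures of priors]\label{lem:concave}
For every finite convex combination of priors in $\CC$, we have $P(\sum_k\alpha_k\pi_k)\ge\sum_k\alpha_kP(\pi_k)$.
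\end{lem}

\subsection{Proof of Proposition~\ref{prop:basic}}

Let $u_i(a)$ be agent $i$'s utility from the message profile $a$. Conditions (P1) and (P2) say that
\begin{align*}
\E_\nu\Bigl[\phi(h_i,a_i)\Bigl(\psi(h_{-i})-\textstyle\int\psi\,d\beta_i(h_i)\Bigr)\Bigr]&=0,\\
\E_\nu\bigl[\phi(h_i,a_i)\bigl(u_i(a)-u_i(a_i',a_{-i})\bigr)\bigr]&\ge0,
\end{align*}
for all continuous $\phi\ge0$, all continuous $\psi$, and all $a_i'\in A_i$. The integrands are continuous, so the set of plays is compact and convex. The designer's payoff and the marginal on $H$ are continuous affine functions of the play.

Fix $\pi$, and take an equilibrium of $\Gamma$ on each type space in Lemma~\ref{lem:finite}. By the revelation principle and security, each equilibrium defines an incentive compatible, individually rational mechanism. Its transfers lie in $[-n,n]$ once $n$ is large. A subsequence of the associated plays converges to a play with marginal $\pi$ and payoff at most $P(\pi)$. So the minimum is over a nonempty compact set, and $g_\Gamma(\pi)\le P(\pi)$. Boundedness is clear. Mixing minimizing plays shows that $g_\Gamma$ is convex, and taking limits of minimizing plays shows that it is lower semicontinuous.

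\subsection{Proof of Proposition~\ref{prop:robustify}}

Choose $\delta\in(0,\e]$ so that $\omega(\delta)\le\e$ and
\begin{equation}\label{eq:delta}
7N\delta+\tfrac12\Lambda N^2\delta^2\le\e .
\end{equation}
By uniform continuity, there is $\delta'>0$ with the following property. If two profiles in $H$ are within $\delta'$ in every coordinate, then their value profiles are within $\delta$, their lotteries under $q$ are within $\delta$ in the $\ell^1$ norm, and each transfer $p_i$ differs by at most $\delta$. Take the questionnaire from Lemma~\ref{lem:elicit} with accuracy $\delta'$, and define $\Gamma$ as in Section~\ref{sec:construction}.

\paragraph{Security.} Let agent $i$ send $r_i=\out$ and zero stakes. Then $q(r)=x_0$ and $c_i=0$, so the first two terms of \eqref{eq:pay} vanish, as do his scores \eqref{eq:score}. He loses at most $\eta$ from the lotteries $\ell(c_j)$ and at most $2\eta$ from the questionnaire. His rewards \eqref{eq:reward} are nonnegative, and he receives $3\eta$. Hence $\Gamma$ is secure.

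Now fix $\pi$ with $\Reg(f,\pi)\le\e$ and a play of $\Gamma$ with marginal $\pi$. Write $I_i=(h_i,a_i)$ for agent $i$'s information, and let $e_i=\theta_i-c_i$.

\paragraph{Reference reports.} The report $o_i$ does not appear in agent $i$'s payment \eqref{eq:pay}. It does not appear in his scores, which omit coordinate $i$, or in his rewards, which depend on $z^i$. So $b_i$ affects his utility only through the questionnaire. By separability, $d(o_i,h_i)\le\delta'$ almost surely. Therefore,
\begin{equation}\label{eq:accurate}
|\theta_i-c(o_i)|\le\delta,\qquad |U_i(o)-U_i(h)|\le2\delta,\qquad |U_i(r_i,o_{-i})-U_i(r_i,h_{-i})|\le2\delta .
\end{equation}

\paragraph{Audits.} For $i\neq j$ and $S\subseteq R_{-i}$, let
\[
\Delta_{ij}(S)=\Pr(z^j_{-i}\in S\mid I_i)-\Pr(z^{j-1}_{-i}\in S\mid I_i),\qquad D_{ij}=\max_S\Delta_{ij}(S).
\]
Thus $D_{ij}\in[0,1]$ is the total variation distance between two conditional laws. Let $D_i$ be the distance between the conditional laws of $r_{-i}$ and $o_{-i}$ given $I_i$. Since $z^i_{-i}=z^{i-1}_{-i}$, the triangle inequality gives
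\begin{equation}\label{eq:Di}
D_i\le\sum_{j\ne i}D_{ij},\qquad\text{hence}\qquad D_i^2\le N\sum_{j\neq i}D_{ij}^2 .
\end{equation}
Agent $i$'s audit of $j$ affects his own utility only through \eqref{eq:score}. He could name a maximizing set and a stake within $\delta$ of $D_{ij}$. So (P2) gives $2s_{ij}\Delta_{ij}(S_{ij})-s_{ij}^2\ge D_{ij}^2-\delta^2$, that is,
\begin{equation}\label{eq:audit}
s_{ij}\Delta_{ij}(S_{ij})\ge\tfrac12\bigl(D_{ij}^2+s_{ij}^2-\delta^2\bigr).
\end{equation}

\paragraph{Real reports.} By \eqref{eq:screen} and \eqref{eq:pay}, agent $j$'s utility is the sum of his rewards, terms that do not depend on $r_j$, and
\[
Y_j(r_j)=(1-2\eta)\Bigl[U_j(r_j,o_{-j})+e_j\cdot\bigl(q(r_j,r_{-j})-q(r_j,o_{-j})\bigr)\Bigr]-\kappa|e_j|^2 ,
\]
where $e_j=\theta_j-c(r_j)$. We first bound $\E[Y_j(r_j)]$ from above. Both $r_j$ and $e_j$ are functions of $I_j$, so
\[
\E\bigl[e_j\cdot(q(r_j,r_{-j})-q(r_j,o_{-j}))\mid I_j\bigr]\le2|e_j|D_j\le\frac\kappa2|e_j|^2+\frac2\kappa D_j^2 .
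\]
By (P1), $\E[U_j(r_j,h_{-j})]\le\E[U_j(h)]+\E[\rho_j(h_j)]$. With \eqref{eq:accurate}, this gives
\begin{equation}\label{eq:upper}
\E[Y_j(r_j)]\le(1-2\eta)\E[U_j(o)]+\E[\rho_j(h_j)]+4\delta+\frac2\kappa\E[D_j^2]-\frac\kappa2\E[|e_j|^2].
\end{equation}

Now let agent $j$ deviate by replacing $r_j$ with $o_j$, keeping the rest of his message. By \eqref{eq:accurate},
\begin{equation}\label{eq:lower}
\E[Y_j(o_j)]\ge(1-2\eta)\E[U_j(o)]-3\delta .
\end{equation}
In his rewards, the deviation turns $z^j$ into $z^{j-1}$. Conditioning the reward from auditor $i$ on $I_i$, we see that his expected rewards rise by
\begin{equation}\label{eq:gain}
\Lambda\sum_{i\ne j}\E\Bigl[s_{ij}\bigl(\one\{z^j_{-i}\in S_{ij}\}-\one\{z^{j-1}_{-i}\in S_{ij}\}\bigr)\Bigr]
=\Lambda\sum_{i\ne j}\E\bigl[s_{ij}\Delta_{ij}(S_{ij})\bigr].
\end{equation}
By (P2), the deviation is not profitable, so \eqref{eq:gain} is at most $\E[Y_j(r_j)]-\E[Y_j(o_j)]$. Sum over $j$, and use \eqref{eq:delta} and \eqref{eq:audit}--\eqref{eq:lower}. With $e=(e_1,\dots,e_N)$, we get
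\[
\frac\kappa2\E[|e|^2]+\frac\Lambda2\sum_{i\ne j}\E[D_{ij}^2+s_{ij}^2]\le2\e+\frac2\kappa\sum_j\E[D_j^2],
\]
where $\sum_{i\neq j}$ now runs over ordered pairs. By \eqref{eq:Di} and the choice $\Lambda=8N/\kappa$, the last term is at most $\frac\Lambda4\sum_{i\ne j}\E[D_{ij}^2]$. Hence
\[
\frac\kappa2\E[|e|^2]+\frac\Lambda4\sum_{i\ne j}\E[D_{ij}^2]+\frac\Lambda2\sum_{i\ne j}\E[s_{ij}^2]\le2\e .
\]
Let $\bar D=\sum_{i\ne j}\E[D_{ij}]$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:small}
\E[|e|]\le2\sqrt{\e/\kappa},\qquad \bar D\le N\sqrt{8\e/\Lambda},\qquad \Lambda\sum_{i\ne j}\E[s_{ij}]\le2N\sqrt{\Lambda\e}.
\end{equation}
Since $\e=\eta^3$, $\kappa=\eta/(4mN)$, and $\Lambda=32mN^2/\eta$, each bound in \eqref{eq:small} is at most $C_1\eta$, where $C_1$ depends only on $N$ and $m$.

\paragraph{The designer's payoff.} Write $\TV(y,y')$ for the distance between the unconditional laws of two random profiles. Given $j$, choose any $i\ne j$. The profiles $z^j$ and $z^{j-1}$ have the same $i$th coordinate, which is a function of $I_i$. So $\TV(z^j,z^{j-1})\le\E[D_{ij}]$, and summing over $j$ gives $\TV(r,o)\le\bar D$. In the same way, $\TV(r,(r_i,o_{-i}))\le\E[D_i]\le\bar D$.

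Write $c(r)=(c(r_i))_i$. These bounds, the concavity of $\omega$, and the accuracy of $o$ give
\begin{align*}
\E[w(q(r),\theta)]&\ge\E[w(q(r),c(r))]-\omega(\E[|e|])\\
&\ge\E[w(q(o),c(o))]-2\bar D-\omega(\E[|e|])\\
&\ge\E[w(q(h),\theta)]-\delta-\omega(\delta)-2\bar D-\omega(\E[|e|]),\\
\E[p_i(r_i,o_{-i})]&\ge\E[p_i(o)]-4L\bar D\ge\E[p_i(h)]-\delta-4L\bar D,\\
\E\bigl[c_i\cdot(q(r)-q(r_i,o_{-i}))\bigr]&\ge-2\bar D .
\end{align*}
Let $Z$ be the sum of $\E[w(q(r),\theta)]$ and the expected brackets in \eqref{eq:pay} over all agents. Since $\delta$ and $\omega(\delta)$ are at most $\eta$, there is a constant $C_2$, depending only on $N$ and $m$, such that
\[
Z\ge W(f,\pi)-C_2L\eta-\omega(C_1\eta).
\]
The designer receives $(1-2\eta)Z$ from these terms, and $|Z|\le1+N(L+2)$. She loses at most $2\eta$ on the other lotteries, $N\eta$ on the questionnaire's transfers, $3N\eta$ on the lump sums, and $N^2\eta$ on the scores. By \eqref{eq:small}, she loses at most $C_1\eta$ on the rewards. The terms $\kappa|c_i|^2$ are nonnegative. Adding up proves the proposition.

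\subsection{Proof of Theorem~\ref{thm:universal}}

\paragraph{One prior.} Let $f$ be feasible at $\pi$, with transfers in $[-L,L]$ for some $L\ge1$. By Lemma~\ref{lem:dual}(i) and Proposition~\ref{prop:robustify}, for every small $\e$,
\[
\sup_{\Gamma\in\GG}g_\Gamma(\pi)\ge W(f,\pi)-\e-CL\e^{1/3}-\omega(C\e^{1/3}).
\]
Let $\e\to0$, and then take the supremum over $f$. With Proposition~\ref{prop:basic}, this gives $P=\sup_\Gamma g_\Gamma$. In particular, $P$ is lower semicontinuous.

\paragraph{Finitely many balls.} Metrize $\CC$ by $\sum_l2^{-l}|\int\phi_l\,d\pi-\int\phi_l\,d\pi'|$, where $(\phi_l)$ is dense in the unit ball of $C(H)$. Closed balls are then compact and convex. Let $(\KK_k,v_k)_{k\ge1}$ enumerate all pairs in which $\KK_k$ is a closed ball with rational radius and center in a fixed countable dense set, and $v_k$ is a rational number below $\min_{\KK_k}P$. We claim that for each $n$ there is $\Gamma_n\in\GG$ such that
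\begin{equation}\label{eq:balls}
g_{\Gamma_n}>v_k\ \text{ on }\KK_k,\qquad k=1,\dots,n.
\end{equation}

Let $Y=\Delta(\{1,\dots,n\})\times\KK_1\times\dots\times\KK_n$. For $y=(\alpha,\pi_1,\dots,\pi_n)\in Y$ and $\Gamma\in\GG$, define
\[
F(y,\Gamma)=\sum_k\alpha_k\bigl(g_\Gamma(\pi_k)-v_k\bigr).
\]
This function is lower semicontinuous in $y$. Given $y,y'$ and a weight $t$, let $\alpha''=t\alpha+(1-t)\alpha'$, and choose $\pi_k''\in\KK_k$ with $\alpha_k''\pi_k''=t\alpha_k\pi_k+(1-t)\alpha_k'\pi_k'$. Since each $g_\Gamma$ is convex, $F(y'',\cdot)\le tF(y,\cdot)+(1-t)F(y',\cdot)$. The corresponding condition on mechanisms is \eqref{eq:mix}. So Fan's theorem applies.

Fix $y$, and let $\bar\pi=\sum_k\alpha_k\pi_k$. By the convexity of $g_\Gamma$, the first part of this proof, and Lemma~\ref{lem:concave},
\[
\sup_\Gamma F(y,\Gamma)\ge P(\bar\pi)-\sum_k\alpha_kv_k\ge\sum_k\alpha_k\bigl(P(\pi_k)-v_k\bigr)\ge\min_{k\le n}\Bigl(\min_{\KK_k}P-v_k\Bigr)>0 .
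\]
Hence some $\Gamma_n$ has $F(y,\Gamma_n)>0$ for all $y$. Letting $\alpha$ be a point mass gives \eqref{eq:balls}.

\paragraph{The limit.} Suppose that $\pi_n\to\pi$, and let $v<P(\pi)$ be rational. Since $P$ is lower semicontinuous, there is an index $k$ such that $v_k=v$ and $\pi$ lies in the interior of $\KK_k$. For large $n$ we have $n\ge k$ and $\pi_n\in\KK_k$, so $g_{\Gamma_n}(\pi_n)>v$. Thus $\liminf_ng_{\Gamma_n}(\pi_n)\ge P(\pi)$. For the constant sequence, the bound $g_{\Gamma_n}\le P$ gives convergence.

\subsection{Proof of Corollary~\ref{cor:maxmin}}

Theorem~\ref{thm:universal} also applies along subsequences, since the missing terms can be set equal to the limit.

(i) Robustness follows from Proposition~\ref{prop:basic}, as does the bound $\sup_\Gamma\min_\Pi g_\Gamma\le\min_\Pi P$. Let $\pi_n$ minimize $g_{\Gamma_n}$ over $\Pi$. Every subsequence of $(\pi_n)$ has a further subsequence with a limit $\pi\in\Pi$. Along it, $\liminf g_{\Gamma_n}(\pi_n)\ge P(\pi)\ge\min_\Pi P$. This proves both equalities.

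(ii) By (i), the value over the radius-$r$ neighborhood is $P(\pi_r)$ for some $\pi_r$ in that neighborhood, and it is at most $\min_\Pi P$. As $r\downarrow0$, every limit point of $(\pi_r)$ lies in $\Pi$. Lower semicontinuity gives $\liminf P(\pi_r)\ge\min_\Pi P$.

(iii) If $\pi_n\to\pi$ within $\Pi$ along a subsequence, then $P(\pi_n)\to P(\pi)$, so the nonnegative difference $P(\pi_n)-g_{\Gamma_n}(\pi_n)$ tends to zero. Since $\Pi$ is compact, the convergence is uniform.

\subsection{Proof of Theorem~\ref{thm:values}}

The set $\Pi=\{\pi\in\CC:\marg_\Theta\pi\in\MM\}$ is nonempty and closed.

(i) By Corollary~\ref{cor:maxmin}, some $\Gamma\in\GG$ has $g_\Gamma>v$ on $\Pi$. The set $\{\pi\in\CC:g_\Gamma(\pi)\le v\}$ is compact. Its image under $\marg_\Theta$ is therefore compact, and it is disjoint from $\MM$. Let $\mathcal O$ be the complement of this image.

(ii) Apply Lemma~\ref{lem:finite} to a minimizer $\pi$ of $P$ over $\Pi$, giving distinct types distinct values. Let $\mu_n$ be the value distribution of the $n$th type space. In that space, observing one's type is the same as observing one's value. Also, $\mu_n\to\marg_\Theta\pi\in\MM$.

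\section{Proofs of technical lemmas}\label{sec:lemmas}

Two consequences of compactness are used below.
\begin{enumerate}[label=(H\arabic*)]
\item For each $\delta>0$, there are $k$ and $\delta'>0$ such that $d(h_i^k,\hat h_i^k)\le\delta'$ implies $d(h_i,\hat h_i)\le\delta$.
\item For each $k$ and $\delta>0$, there are $\delta'>0$ and finitely many continuous functions $\psi\colon H_{-i}^k\to[0,1]$ with the following property. If $h_i$ and $\hat h_i$ have values within $\delta'$, and their beliefs give each $\psi$ expectations within $\delta'$, then $d(h_i^{k+1},\hat h_i^{k+1})\le\delta$.
\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:elicit}}

Mixing a mechanism with the status quo scales down its transfers and leaves its plays unchanged, so we may ignore the bound on transfers. By (H1), it suffices to show that for every $k$ and $\delta$, some mechanism and maps $o_i$ achieve $d(o_i^k,h_i^k)\le\delta$ almost surely in every play. We use induction on $k$.

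For $k=0$, each agent names a point $c_i$ in a finite $\delta$-net of $\Theta_i$. One agent $i$ is drawn uniformly, the lottery $\ell(c_i)$ is implemented, and he pays $|c_i|^2/(4m)$. By \eqref{eq:screen}, each agent names a point nearest to his value. Let $o_i$ be any hierarchy with value $c_i$.

For the step from $k$ to $k+1$, take $\delta'$ and the functions $\psi$ from (H2), for every agent. Mix the order-$0$ mechanism, at accuracy $\delta'/2$, with an order-$k$ mechanism whose estimates $\tilde o_j$ are so accurate that each $\psi(\tilde o_{-i}^k)$ is within $\delta'/4$ of $\psi(h_{-i}^k)$. For each of his functions $\psi$, agent $i$ also names a number $y_\psi$ in a finite $\delta'/4$-net of $[0,1]$, and pays $(y_\psi-\psi(\tilde o_{-i}^k))^2$.

An agent's old messages do not affect his new payments, so by separability the old estimates remain accurate. By (P2), $y_\psi$ is a point of the net nearest to $\E[\psi(\tilde o^k_{-i})\mid h_i,a_i]$. By (P1), it is therefore within $\delta'/2$ of the expectation of $\psi$ under $\beta_i(h_i)$. Let $o_i$ be any hierarchy whose value and expectations are within $\delta'/2$ of $c_i$ and the numbers $y_\psi$. Almost surely $h_i$ is such a hierarchy; if there is none, choose $o_i$ arbitrarily. Now (H2) gives $d(o_i^{k+1},h_i^{k+1})\le\delta$.

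\subsection{Proof of Lemma~\ref{lem:dual}}

We drop $\pi$ from the notation. Let $\mathcal F_L^c$ be the set of continuous members of $\mathcal F_L$. For $\lambda>0$, define
\[
\Phi(\lambda)=\sup_{f\in\mathcal F_L^c}\bigl[W(f)-\lambda\Reg(f)\bigr].
\]
Identify $K_i$ with the law of $(h_i,r_i)$. Deviation profiles then form a compact convex set. If $f$ is continuous, then $\bar u_i(r_i\mid h_i)$ is jointly continuous. So $G(f,\cdot)$ is continuous and affine, and by measurable selection its maximum is $\Reg(f)$. Both $W$ and $G(\cdot,K)$ are affine in $f$. Fan's theorem gives the first equality in
\begin{equation}\label{eq:duality}
\Phi(\lambda)=\min_K\sup_{f\in\mathcal F_L^c}\bigl[W(f)-\lambda G(f,K)\bigr]=\min_K\sup_{f\in\mathcal F_L}\bigl[W(f)-\lambda G(f,K)\bigr].
\end{equation}
For the second, fix $K$. Let $\sigma$ be the sum of $\pi$ and the laws of the profiles $(r_i,h_{-i})$, restricted to $r_i\neq\out$. The bracket is continuous in $f$ for the $L^1(\sigma)$ norm. Every $f\in\mathcal F_L$ is an $L^1(\sigma)$-limit of continuous maps, and these can be projected onto the convex set $\Delta(X)\times[-L,L]^N$.

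(i) If $f$ is feasible, then $G(f,K)\le0$ for all $K$, so $\Phi(\lambda)\ge W(f)$ by \eqref{eq:duality}. Choose $f'\in\mathcal F_L^c$ with $W(f')-\lambda\Reg(f')\ge W(f)-\e$. Regret is nonnegative, so $W(f')\ge W(f)-\e$. Since $|W|\le1+NL$ on $\mathcal F_L$, we have $\Reg(f')\le\e$ when $\lambda$ is large.

(ii) The function $\Phi$ is nonincreasing, and the status quo shows that $\Phi\ge-1$. Let $\Phi_\infty$ be its limit as $\lambda\to\infty$. By \eqref{eq:duality}, it suffices to show that $\Phi_\infty\le P(\pi)$.

Taking near maximizers as $\lambda\to\infty$, we get $f^n\in\mathcal F_L^c$ with $\Reg(f^n)\to0$ and $\liminf W(f^n)\ge\Phi_\infty$. The sequence is bounded in $L^2(\pi)$. By weak compactness and Mazur's lemma, we may replace it by convex combinations of its tails that converge in $L^2(\pi)$. The two limit properties are preserved, because $\Reg$ is convex and $W$ is affine. Passing to a subsequence, we may assume that $f^n$ converges $\pi$-almost surely and that each agent's regret under $f^n$ tends to zero $\pi$-almost surely.

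Define $f=\lim f^n$ on the Borel set where the limit exists. Elsewhere, let $f$ choose $x_0$ and charge every agent $L+1$. At every profile of reports and for every value, an agent's utility from $f$ is at most the lower limit of his utilities from $f^n$. By Fatou's lemma, the same holds for $\bar u_i(r_i\mid h_i)$, for all $r_i$ and $h_i$. For almost every $h_i$, the sequence $f^n(h_i,\cdot)$ converges $\beta_i(h_i)$-almost surely, so the truthful interim utilities converge to the truthful interim utility under $f$. Hence almost every $h_i$ has zero regret under $f$. So $f$ is feasible, and $P(\pi)\ge W(f)=\lim W(f^n)\ge\Phi_\infty$.

\subsection{Proof of Lemma~\ref{lem:finite}}

Fix $n$. Take $\lambda$ and $K$ from Lemma~\ref{lem:dual}(ii), with $L=n$ and $\e=1/(2n)$. Choose an integer $M$ and a number $\delta\in(0,1/n]$ such that
\begin{equation}\label{eq:Mdelta}
\lambda N\Bigl(\frac{2(1+n)}{M}+2\delta\Bigr)+\omega(\sqrt N\delta)\le\frac1{2n}.
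\end{equation}
Partition each $H_i$ into finitely many Borel cells of diameter at most $\delta$, on each of which values differ by at most $\delta/2$. Write $[\xi]$ for the cell containing $\xi$, with $[\out]=\out$.

\paragraph{The type space.} Given $h_i$, run a Markov chain with $\xi^0=h_i$, transition kernel $K_i$, and absorbing state $\out$. Draw $\tau$ uniformly from $\{1,\dots,M\}$, independently of the chain. Agent $i$ observes the string
\[
t_i=\bigl([\xi^0],\dots,[\xi^{\tau-1}]\bigr).
\]
These draws are independent across agents given $h$. Let $h\sim\pi$, let $T_i$ be the finite set of strings with positive probability, and use the law of $t$ as the common prior. Give $t_i$ a value $\hat\theta_i(t_i)\in\Theta_i$ within $\delta$ of the value of every hierarchy in its first cell. If $\Theta_i$ has no isolated point, there are infinitely many choices, so the values can be made distinct.

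\paragraph{The payoff bound.} Let $\bar f$ be an incentive compatible, individually rational mechanism on $\prod_iT_i$ with transfers in $[-n,n]$. Set $\bar f=(x_0,0)$ whenever some agent reports a string outside $T_i$, including the empty string. By individual rationality, such reports are not profitable. Define $f(h)$ to be the expectation of $\bar f(t)$ when the strings are generated from $h$. Then $f\in\mathcal F_n$.

Consider agent $i$'s term in $G(f,K)$. We may take his report to be $r_i=\xi^1$, and take the string generated from it to be $t_i'=([\xi^1],\dots,[\xi^{\tau'}])$. Here $\tau'=\tau-1$ if $\tau\ge2$, and $\tau'=M$ if $\tau=1$. This has the right law, since $\tau'$ is uniform and independent of the chain. If $r_i=\out$, then $t_i'\notin T_i$ and his utility is zero, as required.

Except with probability $1/M$, the string $t_i'$ is $t_i$ with its first entry deleted. Deleting the first entry is a deviation in $\bar f$, so it is not profitable at the values $\hat\theta_i$. Utilities lie in $[-(1+n),1+n]$, and replacing $\hat\theta_i$ by $\theta_i$ changes them by at most $\delta$. Hence
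\[
G(f,K)\le N\Bigl(\frac{2(1+n)}{M}+2\delta\Bigr).
\]
The designer's payoff from $\bar f$ is at most $W(f,\pi)+\omega(\sqrt N\delta)$. By Lemma~\ref{lem:dual}(ii) and \eqref{eq:Mdelta}, this is at most $P(\pi)+1/n$.

\paragraph{Convergence.} Let $\hat h_i$ be the hierarchy of $t_i$ in the $n$th type space. We show by induction on $k$ that the essential supremum of $d(\hat h_i^k,h_i^k)$ tends to zero as $n\to\infty$. This holds for $k=0$ by the choice of values. Suppose that it holds for $k$, and let $\psi$ be continuous on $H_{-i}^k$. Write $\Psi(h_i)$ for the expectation of $\psi$ under $\beta_i(h_i)$; the function $\Psi$ is continuous. Up to errors that vanish uniformly,
\[
\Psi(\hat h_i)=\E[\psi(\hat h_{-i}^k)\mid t_i]\approx\E[\psi(h_{-i}^k)\mid t_i]=\E[\Psi(h_i)\mid t_i]\approx\Psi(h_i).
\]
The second equality holds because $t_i$ is independent of $h_{-i}$ given $h_i$. The last step holds because $t_i$ reveals the cell of $h_i$. Now (H2) completes the induction. By (H1), the law of $\hat h$ converges to $\pi$.

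\subsection{Proof of Lemma~\ref{lem:concave}}

Let $\bar\pi=\sum_k\alpha_k\pi_k$, and let $f_k$ be feasible at $\pi_k$. Let $\phi_{ik}(h_i)$ be the density of the $H_i$-marginal of $\alpha_k\pi_k$ with respect to the $H_i$-marginal of $\bar\pi$. Choose Borel versions such that $\phi_i=(\phi_{ik})_k$ is a probability vector everywhere. Under both $\pi_k$ and $\bar\pi$, the conditional law of $h_{-i}$ given $h_i$ is $\beta_i(h_i)$. So $\phi_{ik}(h_i)$ is also a density of $\alpha_k\pi_k$ with respect to $\bar\pi$ on $H$. It follows that $\phi_1(h_1)=\dots=\phi_N(h_N)$ $\bar\pi$-almost surely.

Define $f(h)=\sum_k\phi_{1k}(h_1)f_k(h)$ if the $N$ vectors $\phi_i(h_i)$ agree, and $f(h)=(x_0,0)$ otherwise. Then $W(f,\bar\pi)=\sum_k\alpha_kW(f_k,\pi_k)$.

It remains to check feasibility. Under $\bar\pi$, almost every $h_i$ is certain that the other agents' vectors equal $\phi_i(h_i)$, and has zero regret in each $f_k$ with $\phi_{ik}(h_i)>0$. If he makes a report with the same vector, he faces the mixture of the $f_k$ with weights $\phi_i(h_i)$, in which truth-telling is optimal and gives nonnegative utility. Any other report gives him zero, since $N\ge2$. So $f$ is feasible at $\bar\pi$. Taking the supremum over the $f_k$ completes the proof.

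\end{document}
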